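\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\title{On the solutions of the logarithmic four-body problem\\ which become unbounded in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider point masses attracting each other through the logarithmic potential. When the potential is smoothed, their binary collisions are replaced by transmissions. We prove that, in the flow so extended, four bodies on a line with masses $1,1,1,m$, $0<m<1/4$, can become unbounded in finite time, while three bodies cannot. As a consequence, the planar logarithmic four-body problem has initial data for which smoothing produces no global solution.
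\end{abstract}

\section{Introduction}

This paper concerns $N$ point masses in the plane which move according to
\begin{equation}\label{P}
P(\varepsilon):\qquad \ddot x_i=-\sum_{j\neq i}m_j\,\frac{x_i-x_j}{|x_i-x_j|^2+\varepsilon^2},\qquad \varepsilon\geq0 .
\end{equation}
The system $P(0)$ describes gravitation in two dimensions. It conserves the energy
$$
E=\frac12\sum_i m_i|\dot x_i|^2+\sum_{i<j}m_im_j\log|x_i-x_j| .
$$
For $\varepsilon>0$ the potential is smoothed and all solutions are global. We write $\diam x=\max|x_i-x_j|$, and we ask whether this quantity can diverge in finite time when $\varepsilon=0$.

For the Newtonian potential the question goes back to Painlev\'e \cite{Pa} and von Zeipel \cite{Z}. Mather and McGehee \cite{MM} showed that four bodies on a line can become unbounded in finite time if binary collisions are continued as elastic bounces. Examples without collisions were later found by Xia \cite{Xi}, Gerver \cite{Ge} and Xue \cite{Xu}. Recent work on singularities for potentials of degree $-\alpha$, $0<\alpha<2$, can be found in \cite{DQ,Qu}.

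Much less is known for the logarithm. Barutello, Ferrario and Terracini \cite{BFT} extended von Zeipel's theorem to a class of potentials containing it, so that a singularity with bounded moment of inertia is a collision. Their result does not decide whether the unbounded alternative occurs. Symmetric configurations are studied in \cite{PP}, and Saha and Stoica \cite{SS} proved that the one-centre problem is block regularizable. We know of no example, with or without binary collisions, of a logarithmic $N$-body motion which is unbounded in finite time.

There are good reasons to expect that none exists. The potential is confining, so two bodies never separate indefinitely. Moreover, nothing bounces. Using the smoothing method of Bellettini, Fusco and Gronchi \cite{BFG}, Castelli and Terracini \cite{CT} proved that the deflection produced by a logarithmic centre vanishes as the angular momentum and $\varepsilon$ tend to zero, independently of each other. A colliding body therefore goes straight through the centre. Their idea is our starting point, and for several bodies it leads to the following notion.

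\begin{definition}\label{deftr}
A continuous motion of $N$ bodies on a line is a \textbf{transmission solution} if it solves $P(0)$ outside a locally finite set of instants, at each of which exactly one pair $i,j$ collides and
\begin{itemize}
\item[\textbf{i.}] the difference $r=x_i-x_j$ changes sign;
\item[\textbf{ii.}] the other bodies and the centre of mass of the pair have continuous velocities;
\item[\textbf{iii.}] $h=\frac12\dot r^2+(m_i+m_j)\log|r|$ has the same finite limit from both sides.
\end{itemize}
\end{definition}

This continuation is forced on us. By Proposition \ref{smooth} it is the limit of the nearby smoothed solutions in the plane, and also of the nearby collision-free ones. Our main result is the logarithmic counterpart of the theorem of Mather and McGehee.

\begin{theorem}\label{main}
Let four bodies on a line have masses $1,1,1,m$, with $0<m<\frac14$, and let $E\in\mathbb R$. There are uncountably many initial data of energy $E$ whose transmission solution is defined on a bounded interval $[0,T_\infty)$ and satisfies
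$$
\lim_{t\to T_\infty}\diam x(t)=+\infty .
$$
With three bodies, of any masses, every transmission solution on a bounded interval $[0,T)$ is bounded.
\end{theorem}

Let $z^{\varepsilon,\nu}$ be the planar solution of $P(\varepsilon)$ with initial datum $\nu$. In contrast with the one-centre problem, no global solution can be obtained from these paths in general.

\begin{corollary}\label{cor}
Let $\bar\nu$ be one of the data of Theorem \ref{main}. Then
$$
\sup_{0\leq t\leq T_\infty}\diam z^{\varepsilon,\nu}(t)\to+\infty\qquad\text{as }(\varepsilon,\nu)\to(0,\bar\nu),\quad\varepsilon>0 .
$$
Moreover, there are planar solutions of $P(0)$, starting arbitrarily close to $\bar\nu$, which reach any prescribed diameter before time $T_\infty$ without any collision.
\end{corollary}

\begin{remark}
As in \cite{MM}, the solutions of Theorem \ref{main} undergo infinitely many binary collisions. We do not prove that a single collision-free solution is unbounded in finite time.
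\end{remark}

The mechanism is an exchange. A heavy body carries the light one, as a tight binary, towards a second heavy body, and the three almost collide. To first order they pass through each other unchanged. At second order the light body receives a small kick, which we compute. If $m<\frac14$, the kick is amplified so much that the second heavy body captures the light one in a far tighter orbit. The released energy throws the new binary \emph{backwards}, as fast as we wish, towards the third heavy body, and the process starts again. The selection of the initial datum by nested intervals is borrowed from \cite{MM}. The analysis near triple collision has to be different, because the blow-up of McGehee \cite{Mg} rests on the homogeneity of the potential.

Section \ref{secprel} collects the basic facts on transmission solutions. In Section \ref{secset} we introduce the families of solutions on which the induction runs, and the identity \eqref{Qdot} which controls the exchange. Section \ref{secproof} contains the construction. Its most delicate part is the computation of the kick in Lemma \ref{kick}. In Section \ref{seclast} we return to the smoothed problem and we treat the case of three bodies.

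\section{Preliminaries}\label{secprel}

Until Section \ref{seclast} the bodies move on a line and $\varepsilon=0$. An instant without collisions is called \emph{regular}.

\begin{lemma}\label{limit}
If a solution has no collisions on a bounded interval $[t_0,t_1)$, all positions have finite limits as $t\to t_1$.
\end{lemma}

\begin{proof}
Label the bodies from left to right. The centre of mass of the first $j$ bodies is a convex function of time, because the other bodies pull to the right. It is bounded above by the total centre of mass, which moves uniformly. Hence it converges, for every $j$.
\end{proof}

\begin{lemma}\label{binary}
If exactly one pair collides in the limit configuration, the solution has a unique continuation beyond $t_1$ as a transmission solution. On a compact interval with regular endpoints, transmission solutions depend continuously on the initial data, in the following sense: positions converge uniformly, velocities converge at regular instants, and nearby solutions have the same sequence of collisions, at nearby instants.
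\end{lemma}

\begin{proof}
Let $r$ be the relative position of the pair and $\bar M$ its mass. Let $q$ collect its centre of mass and the positions of the other bodies. Near the collision
\begin{equation}\label{rq}
\ddot r=-\frac{\bar M}{r}+F(r,q),\qquad \ddot q=\Phi(r,q),
\end{equation}
with $F,\Phi$ smooth. Say $r>0$ before $t_1$. Then $r$ is eventually concave and decreasing, and we can use it as independent variable:
$$
\frac{dt}{dr}=-\big(2h-2\bar M\log|r|\big)^{-1/2},\qquad \frac{dh}{dr}=F,\qquad \frac{dq}{dr}=\dot q\,\frac{dt}{dr},\qquad\frac{d\dot q}{dr}=\Phi\,\frac{dt}{dr}.
$$
In particular $h,q,\dot q$ have limits. Set $dt/dr=0$ at $r=0$. For small $|r|$ the right-hand sides are then continuous, and locally Lipschitz in $(t,h,q,\dot q)$ uniformly in $r$. Definition \ref{deftr} says precisely that this system holds across $r=0$, so the Cauchy--Lipschitz theorem gives all the assertions.
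\end{proof}

Transmission solutions conserve $E$ and the total momentum. If $x(t)$ is one of them, so is $\lambda x(t/\lambda)$ for $\lambda>0$, and its energy is $E+\log\lambda\sum_{i<j}m_im_j$. Thus we may ignore the value of the energy in Theorem \ref{main}.

\section{Setting}\label{secset}

The light body has index $0$ and the heavy ones have indices $1,2,3$. We put
$$
M=1+m,\qquad \kappa=1+\frac m2,
$$
and we describe the triple $2,0,3$ by
$$
X=\frac{x_3-x_2}{2},\qquad Y=x_0-\frac{x_2+x_3}{2},\qquad a=X-Y=x_3-x_0,\qquad b=X+Y=x_0-x_2 .
$$
The equations of motion give
\begin{equation}\label{XY}
\ddot X=-\frac1{2X}-\frac m2\Big(\frac1a+\frac1b\Big)+f_1,\qquad \ddot Y=\kappa\Big(\frac1a-\frac1b\Big)+f_2,
\end{equation}
where $f_1,f_2$ are differences of forces exerted by body $1$. Up to a constant, the internal energy of the triple is
\begin{equation}\label{H}
H=\dot X^2+\frac{m}{2+m}\dot Y^2+\log|X|+m\log|ab| .
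\end{equation}

\begin{definition}\label{adm}
Let $x^s$, $s\in[s_0,s_*]$, be the solutions issuing at time $t_0$ from a continuous curve of initial data, with $s_0<s_*$. The family is \textbf{admissible}, with collision time $T$ and size $R>0$, if the following holds, possibly after reflecting the line and permuting the heavy bodies:
\begin{itemize}
\item[\textbf{i.}] $x_1<x_2<x_0<x_3$ at time $t_0$;
\item[\textbf{ii.}] $x^{s_*}$ has no collision in $[t_0,T)$, at time $T$ its bodies $2,0,3$ collide at distance $R$ from body $1$, and $R/2<x_j-x_1<2R$ on $[t_0,T]$ for $j=0,2,3$;
\item[\textbf{iii.}] for $s<s_*$, the first collision of $x^s$ after $t_0$ is a binary collision between $0$ and $3$.
\end{itemize}
\end{definition}

\begin{proposition}\label{start}
There is an admissible family with $t_0=0$.
\end{proposition}

\begin{proof}
Release the bodies from rest at $x_1=-R_0$, $x_2=-1$, $x_0=-s$, $x_3=1$, with $|s|\leq\frac12$ and $R_0$ large. Until the first collision we have $X\leq1$ and $\ddot X\leq-\frac14$. So this collision occurs before time $3$, while body $1$ is at distance $R_0+O(1)$ from the others. If $s=-\frac12$, then $\ddot Y>0$ and $Y\geq\frac12$, and the first collision is a binary one between $0$ and $3$. Likewise, for $s=\frac12$ it is a binary one between $0$ and $2$. By Lemma \ref{binary} both behaviours are open in $s$. Take $s_0=-\frac12$, and let $s_*$ be the least parameter at which the former fails. The first collision of $x^{s_*}$ is triple.
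\end{proof}

Now fix an admissible family. The letters $C,c$ and the symbol $O(\cdot)$ stand for bounds which may depend on the family but not on $s$, while $o(1)$ refers to the limit $s\to s_*$. We say that $x^s$ is \emph{in the zone} as long as
$$
t\leq T+1,\qquad R/5\leq x_j-x_1\leq4R\quad\text{for } j=0,2,3 .
$$
In the zone, body $1$ and the centre of mass of the triple have bounded accelerations, hence bounded velocities. From this and the conservation of $E$ we get
\begin{equation}\label{zone}
|H|\leq C,\qquad |f_1|+|f_2|\leq C(|X|+|Y|).
\end{equation}

The exchange is governed by the quantity
$$
Q=\dot X\dot Y+\kappa\log|b/a| .
$$
Since $\frac{d}{dt}\log|b/a|=-\dot X(\frac1a-\frac1b)+\dot Y(\frac1a+\frac1b)$, equations \eqref{XY} yield
\begin{equation}\label{Qdot}
\dot Q=\dot Y\Big(\frac1a+\frac1b-\frac1{2X}\Big)+\dot Xf_2+\dot Yf_1 .
\end{equation}
The relations \eqref{XY}--\eqref{Qdot} keep their form under $(X,Y)\mapsto(-X,-Y)$, which preserves $Q$. They also keep it under $Y\mapsto-Y$, which changes the sign of $Q$.

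Finally we need coordinates adapted to the binary $0,3$. Let $y$ be its centre of mass, let $h=\frac12\dot a^2+M\log|a|$ be its energy, and put
$$
\rho=e^{h/M},\qquad Z=x_2-y,\qquad d=y-x_1,\qquad \mu=\frac{M}{2(2+m)} .
$$
Note that $|a|\leq\rho$, with equality exactly when $\dot a=0$. Whenever the distances from body $2$ to the bodies $0$ and $3$ lie between $Z/2$ and $2Z$,
\begin{equation}\label{jacobi}
H=m\log\rho+\mu\dot Z^2+M\log Z+O(1).
\end{equation}

\section{Proof of the main theorem}\label{secproof}

The construction consists in iterating the following statement.

\begin{theorem}\label{step}
Let $x^s$, $s\in[s_0,s_*]$, be admissible, with initial time $t_0$, collision time $T$ and size $R$, and let $\delta>0$. There are infinitely many disjoint intervals $[s_0',s_*']\subset(s_0,s_*)$, each with an instant $t_0'>t_0$, such that:
\begin{itemize}
\item[\textbf{i.}] for $s\in[s_0',s_*']$, $x^s$ is a transmission solution on $[t_0,t_0']$, and $\diam x^s\geq R/5$ there;
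\item[\textbf{ii.}] these solutions, started at time $t_0'$, form an admissible family with collision time $T'<T+\delta$ and size $R'\geq\frac32R$.
\end{itemize}
\end{theorem}

In Section \ref{secenc} we follow $x^s$ through the near triple collision, and in Section \ref{secfl} up to the collision of the new binary with body $1$. In Section \ref{secend} we choose the parameter.

\subsection{The exchange of the light body}\label{secenc}

\begin{proposition}\label{exchange}
For $s<s_*$ close to $s_*$, the transmission solution $x^s$ exists and stays in the zone up to an instant $t_4=T+o(1)$ at which
$$
x_1<x_3<x_0<x_2,\qquad\dot a=0,\qquad \dot Z>0,\qquad 4\rho\leq Z=o(1),\qquad d=R+o(1).
$$
\end{proposition}

We prepare the proof with three lemmas. Where $X>0$ and $\dot X\neq0$ we set
$$
\tau=-\log X,\qquad u=\frac YX,\qquad W=\dot X^2,\qquad p=\frac{\dot Y}{\dot X},\qquad G=WQ,
$$
and a prime denotes $d/d\tau$. For $|u|<1$, whatever the sign of $\dot X$, we have
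\begin{gather}
u'=u-p,\qquad W'=1+\frac{2m}{1-u^2}+O(X^2),\qquad Wp=Q-2\kappa\artanh u,\label{sys}\\
Q'=-\gamma p+O\big(X^2(1+|p|)\big),\qquad\text{where } \gamma=\frac2{1-u^2}-\frac12 .\label{Qprime}
\end{gather}
The first lemma is an instance of the convergence of collision motions to central configurations (compare \cite{BFT}). We give a direct proof.

\begin{lemma}\label{shape}
Along $x^{s_*}$ we have $u\to0$ as $t\to T$.
\end{lemma}

\begin{proof}
Here $|u|<1$, and near $T$ the function $X$ is concave and decreases to $0$. The quantity $J=X\dot Y-Y\dot X=X^2\dot u$ satisfies
$$
\dot J=u\Big(\frac{2+2m}{1-u^2}+\frac12\Big)+O(X^2).
$$
Fix $\theta\in(0,1)$, and consider times so close to $T$ that $\dot J\geq\theta$ whenever $u\geq\theta$. Put $\ell=-\log(T-t)$.

Suppose that $u\geq\theta$ and $J\geq0$ at one such time. Both inequalities then persist, and $J$ increases. As $a\leq b$, the equation
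\begin{equation}\label{addot}
\ddot a=-\frac Ma+\frac{a}{b(a+b)}+O(a)
\end{equation}
shows that $a$ is concave near $T$, so $a\geq c(T-t)$. By \eqref{H} and \eqref{zone} the velocities are $O(\sqrt\ell)$. Hence $X\leq C(T-t)\sqrt\ell$ and $J\to0$, a contradiction.

Thus $\dot u<0$ whenever $u\geq\theta$. If $u\geq\theta$ up to time $T$, then $u$ stays away from $1$, so $a,b\geq cX\geq c(T-t)$, and again $X\leq C(T-t)\sqrt\ell$. Also, $J<0$ and $\dot J\geq\theta$ force $J\leq-\theta(T-t)$. Therefore $\dot u\leq-c/((T-t)\ell)$, which is not integrable at $T$. We conclude that $u<\theta$ eventually. The same argument applies to $-u$.
\end{proof}

For a large constant $\tau_1$, consider the region
$$
\mathcal R=\Big\{\tau\geq\tau_1,\quad|u|\leq\tfrac1{10},\quad W\geq\tfrac\tau2\Big\}.
$$
By \eqref{H} and \eqref{zone}, in $\mathcal R$ we have
\begin{equation}\label{W}
W+\frac m{2+m}\dot Y^2=(1+2m)\tau+O(1),
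\end{equation}
so that $W\leq2\tau$ and $p=O(1)$. The next lemma is the only place where the bound $m<\frac14$ is essential.

\begin{lemma}\label{mono}
Let $\beta=(1-4m)/8$ and $D=|G|-4|u|$. If $\tau_1$ is large, then along any arc of solution in $\mathcal R$, incoming or outgoing,
$$
\hat\tau^\beta D(\hat\tau)\leq\tau^\beta D(\tau)+1\qquad\text{for }\tau\leq\hat\tau .
$$
\end{lemma}

\begin{proof}
From \eqref{sys} and \eqref{Qprime},
$$
G'=-(\gamma-W')\frac GW+2\kappa\gamma\artanh u+O(\tau X^2),\qquad u'=u+\frac{2\kappa}{W}\artanh u-\frac G{W^2}.
$$
In $\mathcal R$ we have $2\kappa\gamma|\artanh u|\leq4|u|$ and
$$
\gamma-W'=\frac{2-2m}{1-u^2}-\frac32+O(X^2)\geq\frac{1-4m}2-CX^2 .
$$
Since $|u|'\geq|u|-|G|/W^2$, we obtain for almost every $\tau$
$$
D'\leq-\Big(\frac{1-4m}{2}-CX^2-\frac4W\Big)\frac{|G|}W+C\tau X^2\leq-\frac\beta\tau|G|+e^{-\tau}.
$$
As $|G|\geq D$, this gives $(\tau^\beta D)'\leq\tau^\beta e^{-\tau}$, and it suffices to integrate.
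\end{proof}

So $G$ is damped on the way in and amplified on the way out. We now compute how it changes while the bodies cross each other.

\begin{lemma}\label{kick}
Fix $0<\theta\leq\frac1{20}$. Suppose that, along a sequence $s\to s_*$, the solution $x^s$ is in $\mathcal R$ at an instant $t_1\to T$, with
$$
X=X_1\to0,\qquad\dot X=-w<0,\qquad u=\theta,\qquad G=O(1).
$$
Then $x^s$ eventually continues as a transmission solution up to $t_2=t_1+2X_1/w$. It has three collisions in $[t_1,t_2]$, the first of them between $0$ and $3$. At time $t_2$ we have $X/X_1\to-1$, $\dot X/w\to-1$, $Y/X\to-\theta$, and
$$
G(t_2)=G(t_1)+\kappa I(\theta)+o(1),\qquad\text{where}\quad\lim_{\theta\to0}I(\theta)=\frac{\pi^2}2 .
$$
\end{lemma}

\begin{proof}
Put $\eta=w^{-2}$. Then $\eta\to0$, and $X_1^2=o(\eta)$ because $W\leq2\tau$. We measure lengths in units of $X_1$, and we use the time $\sigma=w(t-t_1)/X_1\in[0,2]$, keeping the other letters. The right-hand sides of \eqref{XY} get multiplied by $\eta$, and
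\begin{equation}\label{Qres}
Q=\frac{\dot X\dot Y}{\eta}+\kappa\log\Big|\frac ba\Big|,\qquad
\dot Q=\dot Y\Big(\frac1a+\frac1b-\frac1{2X}\Big)+o(\eta)\big(|\dot X|+|\dot Y|\big).
\end{equation}
Initially $X=1$, $\dot X=-1$, $Y=\theta$ and $Q=O(\eta)$, hence $\dot Y=O(\eta)$. For $\eta=0$ the motion is $X=1-\sigma$, $Y=\theta$, and the differences $a$, $2X$, $b$ vanish transversally at the distinct instants $1-\theta$, $1$, $1+\theta$.

Fix $\delta>0$ much smaller than $\theta$. We call \emph{crossing} an interval on which one of these three differences, denoted by $r$, lies in $[-\delta,\delta]$. The constants below may depend on $\theta$. They do not depend on $\delta$, provided $\eta$ is small enough in terms of $\delta$.

\smallskip
\noindent\emph{Step 1: the motion is almost free.} Outside the crossings the accelerations are $O(\eta/\delta)$. During a crossing, let $q$ be the position of the remaining body of the triple relative to the centre of mass of the pair. As in \eqref{rq}, $\ddot q=O(\eta)$ and
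$$
\frac{d}{dr}\big(\dot r^2+2\eta\bar M\log|r|\big)=O(\eta).
$$
If $|\dot r|$ is close to $1$ or $2$ at the entrance, we deduce the following facts.
\begin{itemize}
\item[(a)] $|\dot r|\geq\frac12$ throughout the crossing.
\item[(b)] $\dot r$ and $\dot q$ differ from their entrance values by $O(\eta)(\delta+\log(\delta/|r|))$.
\item[(c)] For $0<\varrho\leq\delta$, the values of $\dot r^2$ at $r=\varrho$ and $r=-\varrho$ differ by $O(\eta\varrho)$, and so do those of $\dot q$.
\end{itemize}
The duration $\int dr/|\dot r|$ of the crossing tends to that of the free motion, by dominated convergence. Treating the three crossings in turn, we find that the solution exists on $[0,2]$ and converges uniformly to the free motion. Its velocities converge uniformly outside the crossings. This proves all the assertions except the one on $G$.

The integral of $|\ddot Y|$ outside the crossings is $O(\eta|\log\delta|)$. Since $\dot Y$ is a fixed linear combination of $\dot r$ and $\dot q$, (b) and (c) give
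\begin{equation}\label{Ydot}
\dot Y=O(\eta|\log\delta|)\ \text{ outside the crossings},\qquad \dot Y=O\big(\eta\big|\log|r|\big|\big)\ \text{ inside them}.
\end{equation}

\noindent\emph{Step 2: the crossings contribute little.} During a crossing, $Q$ is the sum of a quadratic form in $(\dot r,\dot q)$, a multiple of $\log|r|$ and a continuous function. By (c), the difference between its values at $r=\pm\varrho$ tends to $0$ with $\varrho$. So the increment of $Q$ over the crossing is the principal value of $\int\dot Q\,d\sigma$.

By \eqref{Ydot}, the terms of \eqref{Qres} which do not contain $1/r$ contribute $O(\eta\delta|\log\delta|)$. The remaining term is, up to sign,
$$
\int_0^\delta\bigg(\frac{\dot Y}{\dot r}\Big|_{r=\varrho}-\frac{\dot Y}{\dot r}\Big|_{r=-\varrho}\bigg)\frac{d\varrho}\varrho .
$$
Now $\dot Y/\dot r$ is an affine function of $\dot q/\dot r$ with constant coefficients. By (a) and (c), this integral is $O(\eta\delta)$.

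\smallskip
\noindent\emph{Step 3: the limit.} It follows from Step 2, \eqref{Qres} and \eqref{Ydot} that, for fixed $\delta$, the ratio $Q/\eta$ is bounded outside the crossings. There we have, uniformly,
$$
\dot Y=\frac{\eta}{\dot X}\Big(Q-\kappa\log\Big|\frac ba\Big|\Big)=\eta\kappa\log\Big|\frac ba\Big|+o(\eta).
$$
We insert this in \eqref{Qres}, and we let first $\eta\to0$ and then $\delta\to0$. With the variable $\zeta=(1-\sigma)/\theta$ we obtain $(Q(2)-Q(0))/\eta\to\kappa I(\theta)$, where
$$
I(\theta)=\mathrm{p.v.}\!\int_{-1/\theta}^{1/\theta}\Lambda(\zeta)\Big(\frac1{\zeta-1}+\frac1{\zeta+1}-\frac1{2\zeta}\Big)d\zeta,\qquad\Lambda(\zeta)=\log\Big|\frac{\zeta+1}{\zeta-1}\Big| .
$$
This is the formula for $G$, since $\eta W\to1$ at both ends, with $W$ measured in the original units.

The substitution $v=(\zeta+1)/(\zeta-1)$ and the classical value $\int_0^\infty\frac{\log v}{v^2-1}dv=\frac{\pi^2}4$ give
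$$
\mathrm{p.v.}\!\int_{\mathbb R}\frac{\Lambda\,d\zeta}{\zeta-1}=\int_0^\infty\frac{2\log v}{v^2-1}dv=\frac{\pi^2}2,\qquad
\int_{\mathbb R}\frac{\Lambda\,d\zeta}{\zeta}=\int_{\mathbb R}\frac{2\log|v|}{v^2-1}dv=\pi^2 .
$$
As $\Lambda$ is odd, the term with $1/(\zeta+1)$ also gives $\pi^2/2$. Hence $I(\theta)\to\frac{\pi^2}2+\frac{\pi^2}2-\frac{\pi^2}2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
Fix $\theta\leq\frac1{20}$ such that $I(\theta)-8\theta>2$.

\smallskip
\noindent\emph{Step 1: the way in.} For large $\tau$ we have $W'\geq1$. By Lemma \ref{shape} we can therefore choose $\tau_1$ so that $x^{s_*}$ satisfies $|u|<\theta$ and $W>\tau/2$ for all $\tau\geq\tau_1$. For $s$ near $s_*$, the solution $x^s$ enters $\mathcal R$ at $\tau=\tau_1$ with $D$ bounded, and it stays there as long as $|u|\leq\theta$. It cannot satisfy $|u|<\theta$ for ever, since its first collision would then be triple. Let $t_1$ be the first instant at which $|u|=\theta$. By continuous dependence, $\tau(t_1)\to\infty$ and $t_1\to T$. Lemma \ref{mono} gives
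$$
|G(t_1)|\leq4\theta+o(1).
$$
If $u(t_1)=-\theta$ along a sequence $s\to s_*$, Lemma \ref{kick} with $Y$ replaced by $-Y$ shows that the first collision is between $0$ and $2$. This is excluded by Definition \ref{adm}. So $u(t_1)=\theta$, and Lemma \ref{kick} applies.

From time $t_2$ to the end of this proof we replace $(X,Y)$ by $(-X,-Y)$. Thus $a=x_0-x_3$ and $b=x_2-x_0$ are positive, $\dot X>0$, and $Z=b+a/M$. At time $t_2$ we have
$$
\tau_2:=\tau(t_2)\to\infty,\qquad u=-\theta+o(1),\qquad Q=o(1),\qquad G>0,\qquad D\geq1 .
$$
By \eqref{W} the solution is in the interior of $\mathcal R$.

\smallskip
\noindent\emph{Step 2: the way out.} Fix a large number $K$. The constants $C,c$ will not depend on it. We follow the solution from $t_2$ as long as it is in $\mathcal R$ and $Q\leq K$. On this arc $\tau$ decreases, and Lemma \ref{mono} gives $D\geq(\tau_2^\beta-1)\tau^{-\beta}>0$. Hence $G$ remains positive, and
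$$
K\geq Q\geq\frac{D}{W}\geq\frac{\tau_2^\beta-1}{2\tau^{1+\beta}} .
$$
Therefore $\tau\to\infty$ uniformly on the arc as $s\to s_*$. Since $|\dot X\dot Y|\leq K+1$, both $p$ and $\dot Y$ are $o(1)$, and \eqref{W} gives $W>\tau$. By $u'=u-p$, the function $|u|$ decreases in time whenever $|u|>|p|$, so $|u|\leq\theta+o(1)$. The arc thus never reaches the boundary of $\mathcal R$. It ends at an instant $t_3=T+o(1)$ with $Q=K$, $X=o(1)$ and $\dot a\to\infty$. Note that $\dot a=\dot X(1-p)>0$ on $[t_2,t_3]$.

We claim that $u(t_3)>0$. Where $u\leq0$ we have $p>0$ and $-u'\geq p$. So if $u(t_3)\leq0$, then $u\leq0$ on the whole arc. By \eqref{Qprime} and $\gamma\leq2$ we get $-Q'\leq-2u'+CX^2$, whence $K\leq2\theta+o(1)$. This is absurd.

\smallskip
\noindent\emph{Step 3: the capture.} Consider the function
\begin{equation}\label{e}
e=\frac{\dot a^2}2+\Big(\frac12+m\Big)\log a=\frac H2-\dot X\dot Y+\frac{\dot Y^2}{2+m}+\frac12\log\frac aX+\frac m2\log\frac ab .
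\end{equation}
The second expression shows that $e(t_3)\leq-K+C$. We continue from $t_3$ as long as $\dot a>0$, $a<b$ and the solution is in the zone. During this phase \eqref{addot} gives $\ddot a\leq-(\frac12+m)/a+Ca$, that is, $de/da\leq Ca$. Hence, for $K$ large,
\begin{equation}\label{trap}
e\leq-K+C,\qquad a\leq Ce^{-K},\qquad-\frac2a\leq\ddot a\leq-\frac1{2a}.
\end{equation}
Since $M\log a\leq h=e+\frac12\log a$ and $a\leq Z\leq4R$, formula \eqref{jacobi} gives
$$
cK\leq\dot Z^2\leq C|\log a| .
$$
In particular $\dot Z$ remains positive.

The phase cannot end with $a=b$. At such an instant $Y=0$ and $\dot Y\leq0$. On the other hand, \eqref{e} gives $\dot X\dot Y\geq K-C>0$, and $(2+m)\dot X+m\dot Y=M\dot Z>0$. These two inequalities force $\dot Y>0$.

Nor can it end by leaving the zone. By \eqref{trap}, $\dot a(t')^2\geq\log(a(t)/a(t'))$ for $t_3\leq t'\leq t$. Integrating with respect to $a$, we find
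$$
t-t_3\leq Ca(t),\qquad Z(t)-Z(t_3)\leq Ca(t)|\log a(t)|^{1/2},
$$
and both bounds are small when $K$ is large.

So the phase ends at an instant $t_4$ with $\dot a=0$, where $a(t_4)=\rho(t_4)$. As $\dot a(t_3)^2\leq4\log(a(t_4)/a(t_3))$ and $\dot a(t_3)\to\infty$, we have $a(t_3)<a(t_4)/2$. By \eqref{trap}, $a$ needs at least the time $a(t_4)/2$ to grow from $a(t_4)/2$ to $a(t_4)$. Therefore $Z(t_4)\geq c\sqrt K\rho(t_4)\geq4\rho(t_4)$.

Finally, $t_4$ is the first zero of $\dot a$ after $t_2$, so it does not depend on $K$. Since $K$ is arbitrary, $t_4\to T$ and $Z(t_4)\to0$. Body $1$ and the centre of mass of the triple have bounded velocities, so $d(t_4)\to R$.
\end{proof}

\subsection{The flight of the binary}\label{secfl}

We return to $a=x_3-x_0$, and we put
$$
\rho_0=\rho(t_4)\to0,\qquad V_0=\Big(\frac m\mu\log\frac1{\rho_0}\Big)^{1/2}\to\infty,\qquad V=\frac{V_0}4 .
$$

\begin{proposition}\label{flight}
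For $s<s_*$ close to $s_*$, the solution $x^s$ continues as a transmission solution up to an instant $t_5=T+o(1)$ at which body $1$ collides with one or both of the bodies $0,3$. In $(t_4,t_5)$ only $0$ and $3$ collide. Moreover:
\begin{itemize}
\item[\textbf{i.}] $\dot d\leq-V$ on $[t_4,t_5)$, and $\rho_0/2\leq\rho\leq2\rho_0$ as long as $d\geq4\rho_0$;
\item[\textbf{ii.}] $\diam x^s\geq R/5$ on $[t_4,t_5]$, and $x_2-x_1\geq\frac32R$ at time $t_5$;
\item[\textbf{iii.}] distinct zeros of $a$ in $(t_4,t_5]$ are at least $\rho_0/4$ apart;
\item[\textbf{iv.}] the number of these zeros tends to infinity as $s\to s_*$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $[t_4,t_5)$ be the maximal interval on which $x^s$ is a transmission solution with the bodies $0,3$ strictly between $1$ and $2$. There $\ddot a=-M/a+F$ and $\dot h=\dot aF$. The force $F$ has the sign of $a$, because the field of the bodies $1,2$ is increasing between them. If $Z,d\geq2\rho$, then $|F|\leq C|a|(Z^{-2}+d^{-2})$. From $\dot a^2=2M\log(\rho/|a|)$ we have $|a\dot a|\leq C\rho$, and so
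$$
\Big|\frac{d}{dt}\frac1\rho\Big|=\frac{|\dot h|}{M\rho}\leq C\big(Z^{-2}+d^{-2}\big).
$$
Consequently, on any interval $[t',t'']$ where $Z,d\geq2\rho$ and $\dot Z,-\dot d\geq V$,
\begin{equation}\label{tidal}
\Big|\frac1{\rho(t'')}-\frac1{\rho(t')}\Big|\leq\frac CV\Big(\frac1{Z(t')}+\frac1{d(t'')}\Big).
\end{equation}

\noindent\emph{Step 1: $d\geq R/4$.} As long as the solution is in the zone, $\dot Z>0$ and $\rho_0/2\leq\rho\leq2\rho_0$, we have $Z\geq4\rho_0$, and \eqref{jacobi} reads
$$
\mu\dot Z^2=\mu V_0^2-M\log Z+O(1).
$$
So $\dot Z\geq(1-o(1))V_0$, and $\dot Z\leq2V_0$ when $Z\geq R$. The distance from body $1$ to the centre of mass of the triple is $d+Z/(2+m)$, and its derivative is bounded. Hence $-\dot d\geq V_0/3$. The elapsed time is therefore $o(1)$, and
$$
d+\frac{Z}{2+m}=R+o(1).
$$
This keeps the solution inside the zone, while \eqref{tidal} gives $\rho=(1+o(1))\rho_0$. By continuity all these estimates hold until $d=R/4$. At that instant $Z=\frac34(2+m)R+o(1)>\frac32R$.

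While $Z$ grows from $R$ to $\frac32R$, a time of at least $R/(4V_0)$ elapses. During it $|a|\leq2\rho_0$, and between collisions $\frac{d^2}{dt^2}|a|\leq-1/(4\rho_0)$. So every interval of length $C\rho_0$ contains a zero of $a$. As $\rho_0V_0\to0$, this proves \textbf{iv}.

\smallskip
\noindent\emph{Step 2: $d\leq R/4$.} As long as $\dot Z,-\dot d\geq V$, estimate \eqref{tidal} keeps $\rho$ in $[\rho_0/2,2\rho_0]$ while $d\geq4\rho_0$. Afterwards $|a|\leq Md/m\leq C\rho_0$, because both components of the binary lie to the right of body $1$. So the forces between body $2$ and the others stay bounded. Body $1$ and the binary attract each other, and hence $\ddot d\leq C$ and $\ddot Z\geq-C$. The inequalities $\dot Z,-\dot d\geq V$ therefore persist up to $t_5$, and $t_5-t_4=o(1)$. This gives \textbf{i} and the bounds in \textbf{ii}.

\smallskip
\noindent\emph{Step 3: the spacing of the collisions.} Let $t'<t''\leq t_5$ be consecutive zeros of $a$, where $t''=t_5$ is allowed if $a\to0$ there. While $|a|$ increases we have $\dot h\geq0$, so the first maximum of $|a|$ after $t'$ is at least $\rho(t')$. From that maximum on, we use $\frac{d^2}{dt^2}|a|\geq-M/|a|$ and obtain
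$$
t''-t'\geq\rho(t')/2 .
$$
If $d(t')\geq4\rho_0$, this is the bound in \textbf{iii}.

Suppose instead that $d(t')<4\rho_0$. Since $t''-t'\leq d(t')/V$, we have $\rho(t')\leq2d(t')/V$. We apply \eqref{tidal} backwards in time from $t'$, which is legitimate as long as $\rho\leq2\rho(t')$. Up to the instant at which $d=4\rho_0$, it gives
$$
\frac1{\rho(t)}\geq\frac1{\rho(t')}-\frac{C}{Vd(t')}\geq\frac{1-CV^{-2}}{\rho(t')} .
$$
At that instant, then, $\rho\leq2\rho(t')\leq16\rho_0/V$, which contradicts \textbf{i}. This proves \textbf{iii}.

In particular $a$ has finitely many zeros, and by Lemma \ref{limit} the positions converge at $t_5$. Body $2$ is far from the others. By Lemma \ref{binary} and the maximality of $t_5$, body $1$ takes part in a collision at time $t_5$.
\end{proof}

\subsection{The choice of the initial datum}\label{secend}

\begin{proof}[Proof of Theorem \ref{step}]
Take $s_1\in(s_0,s_*)$ such that Propositions \ref{exchange} and \ref{flight} hold on $[s_1,s_*)$, with $V\geq1$ and $t_5<T+\delta$. The instant $t_5(s)$ is the first one after $t_0$ at which body $1$ collides. Let $n(s)$ be the number of collisions between $0$ and $3$ in $(t_0,t_5(s))$, and set
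$$
\iota(s)=\begin{cases}2n(s)&\text{if the collision at $t_5(s)$ is binary,}\\ 2n(s)+1&\text{if it is triple.}\end{cases}
$$
Then $\iota(s)\to\infty$ as $s\to s_*$.

\smallskip
\noindent\underline{Claim.} \textsl{If $\iota(\bar s)$ is even, $\iota$ is constant near $\bar s$. If it is odd, $|\iota-\iota(\bar s)|\leq1$ near $\bar s$.}

\smallskip
The even case is Lemma \ref{binary}. For the odd case, put $k=n(\bar s)$. By Proposition \ref{flight}\,\textbf{i}, $\rho_0$ is comparable with the value of $\rho$ at a fixed regular instant where $Z>R$ and $d>R/4$. Hence $\rho_0(s)\geq\bar\rho>0$ for $s$ near $\bar s$. Choose $\hat t<t_5(\bar s)$ after the $k$-th collision, with $d(\hat t)<\bar\rho/4$. Nearby solutions have exactly $k$ collisions between $0$ and $3$ before $\hat t$, and they satisfy $t_5(s)-\hat t\leq d(\hat t)<\bar\rho/4$. By Proposition \ref{flight}\,\textbf{iii}, $a$ has at most one zero in $[\hat t,t_5(s)]$. If there is none, $\iota(s)=2k$. If it is $t_5(s)$, then $\iota(s)=2k+1$. If it comes earlier, $\iota(s)=2k+2$. The claim follows.

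\smallskip
Now let $k>n(s_1)$ be any even integer. By the claim, the set $\{\iota\geq2k+1\}$ is closed in $[s_1,s_*)$. It is not empty and does not contain $s_1$. Let $s_*'$ be its least element. Again by the claim, $\iota(s_*')=2k+1$, and $\iota=2k$ on a left neighbourhood of $s_*'$.

The solution $x^{s_*'}$ ends at time $T'=t_5(s_*')$ in a triple collision of $1,0,3$, at a distance $R'\geq\frac32R$ from body $2$. The difference $a$ is positive at $t_0$ and has changed sign $k$ times. So the order just before $T'$ is
$$
x_1<x_0<x_3<x_2 .
$$
Take $t_0'<T'$ close to $T'$, and then $s_0'<s_*'$ close to $s_*'$. For $s\in[s_0',s_*')$ all the $k$ collisions between $0$ and $3$ take place before $t_0'$. The first collision after $t_0'$ is therefore a binary one between $0$ and $1$. After reflecting the line and renaming the bodies $2,3,1$ as $1,2,3$, we have an admissible family. The bound on the diameter holds in the zone by definition, and afterwards by Proposition \ref{flight}\,\textbf{ii}. Different values of $k$ give disjoint intervals.
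\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for four bodies]
Start from the family of Proposition \ref{start}, and apply Theorem \ref{step} repeatedly, with $\delta=2^{-j}$ at the $j$-th step. We obtain nested compact intervals $\Sigma_j$, sizes $R_j\to\infty$, and increasing initial times $t_0^{(j)}$. These times are bounded, because the collision times are. Let $T_\infty$ be their limit. For $s\in\bigcap_j\Sigma_j$, $x^s$ is a transmission solution on $[0,T_\infty)$, and
$$
\diam x^s\geq R_j/5\qquad\text{on }[t_0^{(j)},t_0^{(j+1)}].
$$
Each step offers disjoint alternatives, so there are uncountably many such $s$. Their initial configurations are not multiples of each other, so they remain distinct when they are rescaled to have energy $E$.
\end{proof}

\section{The smoothed problem and the case of three bodies}\label{seclast}

We first show that transmission solutions are limits of planar motions. This carries the theorem of \cite{CT} over to a binary which is perturbed by other bodies. As in that paper, the point is to bound the deflection uniformly in $\varepsilon$ and in the angular momentum.

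\begin{proposition}\label{smooth}
Let $x$ be a transmission solution on $[0,\bar t\,]$ with regular endpoints and initial datum $\bar\nu$, and regard its line as an axis in the plane. Then $z^{\varepsilon,\nu}\to x$ uniformly on $[0,\bar t\,]$ as $(\varepsilon,\nu)\to(0,\bar\nu)$ with $\varepsilon>0$. For almost every $\nu$ near $\bar\nu$, the solution $z^{0,\nu}$ has no collision in $[0,\bar t\,]$, and the same convergence holds along these data.
\end{proposition}

\begin{proof}
It suffices to get past one collision of $x$, at time $t_c$, with convergence of positions and velocities at a later instant. We use the notation of Lemma \ref{binary}, now with $r\in\mathbb R^2$:
$$
\ddot r=-\frac{\bar Mr}{|r|^2+\varepsilon^2}+F,\qquad h=\frac{|\dot r|^2}2+\frac{\bar M}2\log(|r|^2+\varepsilon^2),\qquad\dot h=\dot r\cdot F .
$$
Fix a small $\varrho>0$, let $\varepsilon\leq\varrho$, and follow a nearby solution from its entrance into the disc $|r|\leq\varrho$. If $\varepsilon=0$, we stop at a possible collision. As long as $h,q,\dot q$ stay near their entrance values, we have in the disc
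$$
|\dot r|^2\geq\bar M|\log\varrho|,\qquad|r||\dot r|\leq C\varrho|\log\varrho|^{1/2},\qquad\frac{d}{dt}(r\cdot\dot r)\geq\frac{|\dot r|^2}2 .
$$
It follows that $\int|\dot r|\,dt=O(\varrho)$. So the visit lasts $O(\varrho)$, the quantities $h,q,\dot q$ change by $O(\varrho)$, and $r\wedge\dot r$ changes by $O(\varrho^2)$.

Let $\varphi$ and $\alpha$ be the polar angles of $r$ and $\dot r$. The equation of motion gives
$$
|\dot\alpha|\leq\frac{|\dot\varphi|}{|\log\varrho|}+C .
$$
A position vector always turns towards its velocity, so the angle $\psi\in[0,\pi]$ between $r$ and $\dot r$ satisfies the classical inequality $\dot\psi\leq|\dot\alpha|-|\dot\varphi|$. Allowing for one passage through the origin, we get $\int|\dot\varphi|\leq2\pi+\int|\dot\alpha|$. Hence the total deflection satisfies
$$
\int|\dot\alpha|\,dt\leq\frac{C}{|\log\varrho|}.
$$

Now take any sequence $(\varepsilon,\nu)\to(0,\bar\nu)$ of the kind considered in the statement. Since $\varrho$ is arbitrary, a subsequence of the solutions converges near $t_c$ to a continuous path, with convergence of the velocities for $t\neq t_c$. This path equals $x$ before $t_c$ and solves $P(0)$ after $t_c$. Its $h,q,\dot q$ are continuous at $t_c$. As $t\downarrow t_c$, we have $r\wedge\dot r\to0$, and $r/|r|$ tends to the direction of the incoming velocity. Moreover $\frac d{dt}|r|\geq1$ just after $t_c$.

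Denote by $\perp$ the components normal to the axis, and let
$$
\omega(t)=\sup_{(t_c,t]}\Big(\frac{|r^\perp|}{|r|}+|q^\perp|\Big).
$$
The normal components of $F$ and $\Phi$ vanish on collinear configurations along the axis. Hence $|\ddot q^\perp|\leq C\omega$ and $|r\wedge F|\leq C|r|\omega$. The latter bound gives $|r\wedge\dot r|\leq C|r|^2\omega$, that is, $|\dot\varphi|\leq C\omega$. So $\omega(t)\leq C(t-t_c)\omega(t)$, and $\omega=0$ near $t_c$. The limit is thus a transmission solution, and it equals $x$ by Lemma \ref{binary}.

It remains to see that collisions are exceptional for $\varepsilon=0$. We use the usual flux argument (compare \cite{Sa}). By the above, a solution starting near $\bar\nu$ stays close to $x$ up to its first collision. If this collision occurs before $\bar t$, the solution crosses every small circle $|r|=\varrho$, for one of the pairs, with $q,\dot q$ bounded and $|\dot r|\leq C|\log\varrho|^{1/2}$. The Liouville flux through this set is $O(\varrho|\log\varrho|^{3/2})$, which tends to zero. Hence such data form a null set.
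\end{proof}

Corollary \ref{cor} follows by applying Proposition \ref{smooth} with regular instants $\bar t$ tending to $T_\infty$. We end with the last assertion of Theorem \ref{main}, for which we adapt the argument of Painlev\'e.

\begin{proof}[Proof of Theorem \ref{main} for three bodies]
The conservation of energy gives $\prod_{i<j}|x_i-x_j|^{m_im_j}\leq e^E$, and two of the three distances are at least $\frac12\diam x$. So there is $\Delta>\max\{4,\diam x(0)\}$ such that the smallest distance is at most $1$ whenever $\diam x\geq\Delta$.

On each component of the set $\{t:\diam x(t)>\Delta\}$ the close pair does not change. The distance $Z$ from its centre of mass to the third body is $C^1$, and it satisfies $|Z-\diam x|\leq1$ and $|\ddot Z|\leq C$. If the component ends before $T$, then $Z\leq\Delta+1$ at both its endpoints, and hence $Z\leq\Delta+1+CT^2$ on it. At most one component extends up to $T$, and $Z$ is bounded there as well, because its acceleration is.
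\end{proof}

\begin{thebibliography}{99}

\bibitem{BFT} V. Barutello, D. L. Ferrario, S. Terracini, \emph{On the singularities of generalized solutions to $n$-body-type problems}, Int. Math. Res. Not. (2008); arXiv:math/0701174.

\bibitem{BFG} G. Bellettini, G. Fusco, G. F. Gronchi, \emph{Regularization of the two-body problem via smoothing the potential}, Commun. Pure Appl. Anal. 2 (2003), 323--353.

\bibitem{CT} R. Castelli, S. Terracini, \emph{On the regularization of the collision solutions of the one-center problem with weak forces}, Discrete Contin. Dyn. Syst. 31 (2011), 1197--1218; arXiv:0905.1579.

\bibitem{DQ} N. Duignan, M. Quaschner, \emph{Blow-up, asymptotics, and improbability of collision singularities in the $n$-body problem}, arXiv:2609.00793.

\bibitem{Ge} J. L. Gerver, \emph{The existence of pseudocollisions in the plane}, J. Differential Equations 89 (1991), 1--68.

\bibitem{MM} J. N. Mather, R. McGehee, \emph{Solutions of the collinear four body problem which become unbounded in finite time}, Lecture Notes in Physics 38, Springer, 1975, 573--597.

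\bibitem{Mg} R. McGehee, \emph{Triple collision in the collinear three-body problem}, Invent. Math. 27 (1974), 191--227.

\bibitem{Pa} P. Painlev\'e, \emph{Le\c cons sur la th\'eorie analytique des \'equations diff\'erentielles}, Hermann, Paris, 1897.

\bibitem{PP} F. Paparella, A. Portaluri, \emph{Global dynamics of stationary, dihedral, nearly-parallel vortex filaments}, arXiv:1112.1789.

\bibitem{Qu} M. Quaschner, \emph{A general improbability result for non-collision singularities as subsystems with at most four particles}, arXiv:2609.00876.

\bibitem{Sa} D. G. Saari, \emph{Improbability of collisions in Newtonian gravitational systems}, Trans. Amer. Math. Soc. 162 (1971), 267--271.

\bibitem{SS} A. Saha, C. Stoica, \emph{Block regularisation of the logarithm central problem}, arXiv:2302.12181.

\bibitem{Xi} Z. Xia, \emph{The existence of noncollision singularities in Newtonian systems}, Ann. of Math. 135 (1992), 411--468.

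\bibitem{Xu} J. Xue, \emph{Non-collision singularities in a planar 4-body problem}, Acta Math. 224 (2020), 253--388.

\bibitem{Z} H. von Zeipel, \emph{Sur les singularit\'es du probl\`eme des $n$ corps}, Ark. Mat. Astr. Fys. 4 (1908), no. 32.

\end{thebibliography}

\end{document}
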